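\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RR}{\mathbb{R}}

\title[Gallai's theorem for Coxeter groups]{Gallai's theorem for Coxeter groups and multiplicity one in Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Gallai, every edge-coloring of a complete graph without rainbow triangles is built from 2-colorings by substitution. We prove the analogous theorem for transitive colorings of the root system of an arbitrary Coxeter group, provided that all but finitely many roots have the same color. This classifies the partitions of an inversion set into inversion sets, which had been done for finite Weyl groups.

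We deduce that the Schubert structure constant attached to any such partition is equal to $1$. This extends the Francone--Ressayre theorem on the Belkale--Kumar product to all Kac--Moody flag varieties and to non-crystallographic groups, by an elementary argument. We also count the maximal transitive partitions for every finite Coxeter group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Transitive colorings of root systems}

The basic fact about edge-colorings of $K_n$ with no rainbow triangle is Gallai's decomposition theorem~\cite{Gallai, GS}. It says that the vertices can be split into at least two parts, so that any two parts are joined in a single color and at most two colors occur between parts. Adin, Berenstein, Greenstein, Li, Marmor and Roichman~\cite{ABGLMR} introduced an oriented version of these colorings, and extended it to oriented matroids and to Coxeter systems. In this paper we extend Gallai's theorem to Coxeter systems.

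Let $(W,S)$ be a Coxeter system with $S$ finite. Let $\Phi$ be its root system in the standard geometric representation, with positive roots $\Phi^+$ and simple roots $\Delta=\{\alpha_s : s\in S\}$. For $J\subseteq S$ we write $W_J$, $\Phi_J$ and $\Delta_J$ for the corresponding parabolic subgroup, its roots and its simple roots. The \emph{inversion set} of $w\in W$ is
\[
\Phi(w):=\{\beta\in\Phi^+ : w\beta<0\}.
\]

\begin{definition}
A coloring $\ve$ of $\Phi^+$ is \emph{transitive}~\cite[Definition 1.3]{ABGLMR} if $\ve(X)\cap\ve(X')\neq\varnothing$ whenever $X,X'\subseteq\Phi^+$ are nonempty finite sets whose strictly positive spans intersect. It is \emph{finitary} if all but finitely many roots have the same color.
\end{definition}

If $W$ is finite then every coloring is finitary. In general, finitary transitive colorings amount to partitions
\begin{equation}\label{eq:partition}
\Phi(w)=\Phi(w_1)\sqcup\dots\sqcup\Phi(w_r) \qquad (r\ge1),
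\end{equation}
where $\Phi(w_i)$ gets the color $i$ and the remaining roots get the color $0$; see Lemma~\ref{lem:equiv}. Our main result describes all of them.

\begin{theorem}\label{thm:main}
Let $S\ne\varnothing$. A finitary coloring $\ve$ of $\Phi^+$ is transitive if and only if there exist a proper subset $J\subsetneq S$ and an element $z\in W$ with $z(\Delta_J)\subseteq\Delta$, such that
\begin{itemize}
\item[(a)] $\ve$ is constant on $\Phi(z)$;
\item[(b)] $\ve$ is constant on $\Phi^+\setminus(\Phi_J\cup\Phi(z))$;
\item[(c)] the restriction of $\ve$ to $\Phi_J^+$ is transitive.
\end{itemize}
\end{theorem}

Thus at most two colors occur outside a proper parabolic subsystem. In type $A_{n-1}$ the set $J$ cuts $\{1,\dots,n\}$ into intervals, the element $z$ permutes these intervals, and we recover Gallai's theorem for transitive colorings. In general, the elements $z$ with $z(\Delta_J)\subseteq \Delta$ were described by Deodhar~\cite{Deodhar} and by Brink and Howlett~\cite{BH}, so the theorem is a complete recursive classification.

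Partitions of inversion sets were classified for symmetric groups by Katth\"an~\cite{Katthan} and by Dewji et al.~\cite{DDMRWW}; the latter paper also treats types $B$ and $C$. A recursive description for all finite Weyl groups was obtained by Dimitrov, Gigliotti, Ossip, Paquette and Wehlau~\cite{DGOPW}, using quotient root systems. Hohlweg and Pons~\cite{HP} studied such partitions in arbitrary Coxeter groups. To our knowledge, no classification was known in that generality. In the infinite case the answer is particularly simple.

\begin{corollary}\label{cor:infinite}
Let $W$ be infinite and irreducible, and assume that \eqref{eq:partition} holds. Then there exist $J\subsetneq S$ and an index $i$ such that $w_j\in W_J$ for all $j\neq i$. Moreover, $w$ and $w_i$ lie in a common coset $zW_J$ with $z(\Delta_J)\subseteq\Delta$.
\end{corollary}

\subsection{Schubert calculus and enumeration}

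Let $G/B$ be a complete flag variety with Weyl group $W$ and Schubert classes $\sigma_w$. Let $c^{\,w}_{w_1,\dots,w_r}$ be the coefficient of $\sigma_w$ in $\sigma_{w_1}\cdots\sigma_{w_r}$. The Belkale--Kumar product~\cite{BK}, which was introduced for the study of eigenvalue problems, retains exactly those coefficients for which \eqref{eq:partition} holds. The question whether all of them are equal to $1$ goes back to Dimitrov and Roth~\cite{DR}. For semisimple $G$ it was answered affirmatively by Francone and Ressayre~\cite{FR}, whose proof uses algebraic geometry.

Schubert structure constants are also defined for Kac--Moody groups, and in fact for any Coxeter group together with a real Cartan matrix~\cite{KK,BR}; see Subsection~\ref{sec:schubert}. We prove multiplicity one in this generality.

\begin{theorem}\label{thm:one}
For any Coxeter group and any Cartan matrix for it, \eqref{eq:partition} implies that
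\[
c^{\,w}_{w_1,\dots,w_r}=1 .
\]
In particular, this holds in the cohomology of the complete flag variety of every Kac--Moody group, whether symmetrizable or not.
\end{theorem}

Theorem~\ref{thm:one} is derived from the following property of the Bruhat order.

\begin{theorem}\label{thm:bruhat}
Assume that \eqref{eq:partition} holds. If $x\in W$ satisfies $wx\le w$ and $w_ix\ge w_i$ for all $i$, then $x=e$.
\end{theorem}

For finite Weyl groups, a statement of this kind is deduced in~\cite{FR} from multiplicity one. Here the implication runs in the other direction.

Finally, let $W$ be finite. A transitive partition of $\Phi^+$, that is, the partition into color classes of a transitive coloring, is \emph{maximal} if it has $|S|$ blocks. The problem of counting these partitions is posed in~\cite[Section 5.1]{ABGLMR}, and is solved for Weyl groups in~\cite{DGOPW}. Theorem~\ref{thm:main} gives one recursion for all types.

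Let $F(J)$ be the number of maximal transitive partitions of $\Phi_J^+$, with $F(\varnothing)=1$. Write a root as $\beta=\sum_s\beta_s\alpha_s$. For $s\ne t$, let $r_{st}$ be the number of rays in $\RR^2$ spanned by the nonzero vectors $(\beta_s,\beta_t)$, $\beta\in\Phi^+$.

\begin{theorem}\label{thm:count}
The function $F$ is multiplicative over irreducible components. If $W$ is finite and irreducible, then
\[
F(S)=\sum_{s\in S}F(S\setminus\{s\})+\sum_{\{s,t\}\subseteq S,\ s\ne t}(r_{st}-3)\,F(S\setminus\{s,t\}).
\]
In particular, there are $16$ maximal transitive partitions in type $H_3$ and $118$ in type $H_4$.
\end{theorem}

Section~\ref{sec:prelim} collects facts about inversion sets. The heart of the paper is Section~\ref{sec:three}, which shows that three color classes cannot all have full support. Theorems~\ref{thm:main} and~\ref{thm:count} are proved in Section~\ref{sec:decomp}, and Theorems~\ref{thm:one} and~\ref{thm:bruhat} in Section~\ref{sec:mult}. In Section~\ref{sec:final} we show that the finitary assumption is needed, and list some problems.

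\section{Colorings and inversion sets}\label{sec:prelim}

The \emph{support} of $E\subseteq\Phi^+$ is $\supp E:=\{s\in S:\beta_s\neq0\text{ for some }\beta\in E\}$. It is \emph{full} if it equals $S$. A set of roots is \emph{closed} if it contains every root which is a positive combination of two of its elements. The reflection in a root $\beta$ is denoted $s_\beta$.

We use the following known facts. For (F1), (F3) and (F4) see~\cite{BB}.
\begin{itemize}
\item[(F1)] The symmetric difference of $\Phi(g)$ and $\Phi(h)$ has $\ell(gh^{-1})$ elements.
\item[(F2)] A finite subset of $\Phi^+$ is an inversion set if and only if both it and its complement in $\Phi^+$ are closed~\cite[Lemma 4.1]{Dyer}.
\item[(F3)] If $g=s_1\cdots s_k$ is reduced, then $\Phi(g)=\{s_k\cdots s_{j+1}\alpha_{s_j}:1\le j\le k\}$. Hence $J=\supp\Phi(g)$ is the set of letters of this word, the reflections in the roots of $\Phi(g)$ generate $W_J$, and each root in $\Delta_J$ is $W$-conjugate to a root in $\Phi(g)$.
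\item[(F4)] The group $W_J$ preserves $\Phi^+\setminus\Phi_J$. Write $g=g^Jg_J$, with $g^J$ minimal in $gW_J$. Then $\Phi(g)\cap\Phi_J=\Phi(g_J)$ and $\Phi(g)\setminus\Phi_J=g_J^{-1}\Phi(g^J)$.
\item[(F5)] If $W$ is infinite and irreducible and $J\subsetneq S$, then $\Phi^+\setminus\Phi_J$ is infinite~\cite[Proposition 4.2]{Deodhar}.
\end{itemize}

\begin{lemma}\label{lem:equiv}
For a finitary coloring $\ve$ of $\Phi^+$ the following are equivalent:
\begin{itemize}
\item[(a)] $\ve$ is transitive.
\item[(b)] If a root $\gamma$ is a positive combination of $\alpha,\beta\in\Phi^+$, then $\ve(\gamma)\in\{\ve(\alpha),\ve(\beta)\}$.
\item[(c)] Every union of color classes which is a finite set is an inversion set.
\end{itemize}
The coloring associated with a partition \eqref{eq:partition} satisfies these conditions.
\end{lemma}

\begin{proof}
Clearly (a) implies (b). By (b) every union of color classes is closed, so (c) follows from (F2).

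Assume (c), and let $X,X'$ be nonempty finite sets with no color in common. At most one color class is infinite, so we may assume that the union of the classes meeting $X$ is finite, and equal to $\Phi(g)$. Then $g$ makes all the roots of $X$ negative and keeps all the roots of $X'$ positive. The two strictly positive spans are therefore disjoint, which gives (a).

For the last claim, take $\alpha,\beta,\gamma$ as in (b). If $w_i\gamma<0$ then $w_i\alpha<0$ or $w_i\beta<0$. If $w\gamma>0$ then $w\alpha>0$ or $w\beta>0$.
\end{proof}

\begin{lemma}\label{lem:invariant}
Let $J\subseteq S$.
\begin{itemize}
\item[(a)] If $\Phi(g)\setminus\Phi_J$ is $W_J$-invariant and $z:=g^J$, then $\Phi(g)\setminus\Phi_J=\Phi(z)$ and $z(\Delta_J)\subseteq\Delta$.
\item[(b)] If $z(\Delta_J)\subseteq\Delta$, then there is a linear functional $\lambda$, vanishing on $\Phi_J$ and on no other root, such that $\Phi(z)=\{\beta\in\Phi^+:\lambda(\beta)<0\}$. In particular, $\Phi(z)$ is $W_J$-invariant and disjoint from $\Phi_J$.
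\end{itemize}
\end{lemma}

\begin{proof}
(a) The first assertion follows from (F4). For $s\in J$ we get $\Phi(zs)=s\Phi(z)\cup\{\alpha_s\}=\Phi(z)\cup\{\alpha_s\}$. By (F1), $zsz^{-1}\in S$. Since $z\alpha_s>0$, the root $z\alpha_s$ is simple.

(b) Let $\lambda(\beta)$ be the sum of the coefficients of $z\beta$ at the simple roots outside $z(\Delta_J)$.
\end{proof}

\begin{lemma}\label{lem:connected}
Let $W$ be irreducible, and let $E\subseteq\Phi^+$ be nonempty and $W_J$-invariant. If $J\cup\supp E=S$, then $E$ has full support.
\end{lemma}

\begin{proof}
Otherwise some $t\notin\supp E$ is adjacent in the Coxeter graph to an element of the support of some $\beta\in E$. Then $t\in J$ and $(\beta,\alpha_t)<0$. Thus $t\beta\in E$ involves $\alpha_t$, a contradiction.
\end{proof}

\section{Three colors of full support}\label{sec:three}

The goal of this section is the following result.

\begin{theorem}\label{thm:three}
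Let $S\neq\varnothing$ and $\Phi(w)=\Phi(u)\sqcup\Phi(v)$. If $\Phi(u)$ and $\Phi(v)$ have full support, then $\Phi^+\setminus\Phi(w)$ does not.
\end{theorem}

We first treat the \emph{integral case}, in which $m_{st}\in\{2,3,\infty\}$ for all $s\ne t$, where $m_{st}$ is the order of $st$. The general case is reduced to it in Subsection~\ref{sec:unfold}.

Until then, the invariant form is scaled so that $(x,x)=2$ for every root $x$. Inner products of roots are then integers, and $s_xy=y-(x,y)x$. We denote
\[
A:=\Phi(u),\qquad B:=\Phi(v),\qquad N:=A\sqcup B,\qquad \pm N:=N\cup(-N),
\]
and assume that $A$ and $B$ have full support.

\subsection{Classes and triangles}

The classes defined next are the root analogue of Gallai's implication classes~\cite{Gallai}. For finite root systems they are the components studied in~\cite{DGOPW}. Lemma~\ref{lem:transport} is modeled on the triangle lemma for comparability graphs~\cite[Chapter 5]{Golumbic}.

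\begin{definition}
Two distinct roots $x,x'\in\pm N$ form a \emph{long step} if $(x,x')\ge2$. They form a \emph{short step} if $(x,x')=1$ and the root $x-x'$ is not in $\pm N$. The equivalence relation generated by the steps is denoted $\sim$, and its equivalence classes are called \emph{classes}.
\end{definition}

The negative of a class is a class. By definition, for $x,y\in\pm N$,
\begin{equation}\label{eq:rule}
y\not\sim-x \ \text{ and }\ (x,y)<0\quad\Longrightarrow\quad (x,y)=-1\ \text{ and }\ x+y\in\pm N .
\end{equation}

\begin{lemma}\label{lem:classes}
Every class is contained in one of $A$, $B$, $-A$, $-B$.
\end{lemma}

\begin{proof}
The sets $N=\{\beta\in\Phi:\beta>0>w\beta\}$ and $A\cup(-B)=\{\beta\in\Phi:u\beta<0<v\beta\}$ are finite and closed, and so are their negatives.

Suppose that a step $\{x,x'\}$ is not contained in one of $A,B,-A,-B$. Then $x$ and $-x'$ lie together in one of these four closed sets, say $E\subseteq \pm N$. If $(x,x')=1$ then $x-x'\in E$, so there is no step. If $(x,x')\ge2$ then $s_x$ and $s_{x'}$ generate an infinite dihedral group, and infinitely many roots are positive combinations of $x$ and $-x'$. This contradicts the finiteness of $E$.
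\end{proof}

\begin{definition}
A \emph{triangle} is a triple $(x,y,z)$ of roots in $\pm N$ with $x+y+z=0$. It is \emph{movable at $x$} if $y\not\sim-x$ and $z\not\sim-x$.
\end{definition}

Any two roots of a triangle have inner product $-1$.

\begin{lemma}\label{lem:transport}
Let $(x,y,z)$ be a triangle which is movable at $x$, let $\{x,x'\}$ be a step, and let $\eta:=x'-x$. Then the step is short, $s_\eta x=x'$, and each of $y,z$ is either fixed by $s_\eta$ or forms a short step with its image.

Consequently, all the steps in the class of $x$ are short, and every $x''\sim x$ lies in a triangle $(x'',y'',z'')$ with $y''\sim y$ and $z''\sim z$.
\end{lemma}

\begin{proof}
By \eqref{eq:rule}, the integers $(x',y)$ and $(x',z)$ are at least $-1$. Their sum is $-(x,x')$.

Suppose that the step is long. Then $(x,x')=2$ and $(x',y)=(x',z)=-1$, so the nonzero vector $\eta$ is orthogonal to $x$, $y$ and $z$. By \eqref{eq:rule}, $y-\eta=-(x'+z)\in\pm N$. This root forms a long step with $y$. Applying \eqref{eq:rule} to $x$ and $y-\eta$ gives $z+\eta\in\pm N$, and this root forms a long step with $z$. Thus $(x,y-\eta,z+\eta)$ is again a triangle which is movable at $x$. Repeating the argument, $y-k\eta\in\pm N$ for all $k\ge0$, which is impossible.

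The step is therefore short. Hence $\eta$ is a root outside $\pm N$, and $s_\eta x=x'$. By symmetry we may assume that $(x',y)=-1$ and $(x',z)=0$. Then $(y,\eta)=0$ and $(z,\eta)=1$. So $s_\eta y=y$, while $s_\eta z=z-\eta=-(x'+y)$ lies in $\pm N$ by \eqref{eq:rule} and forms a short step with $z$.

The triangle $(x',s_\eta y,s_\eta z)$ is movable at $x'$, so the last assertion follows by induction.
\end{proof}

\subsection{The class of a highest root}

Let $\theta$ be a root of maximal height in $N$, and let $Y$ be its class. Interchanging $u$ and $v$ if necessary, assume that $Y\subseteq A$.

\begin{lemma}\label{lem:top}
Let $\beta\in N\setminus Y$ and $y\in Y$ be non-orthogonal. Then either $(\beta,y)=-1$ and $y+\beta\in Y$, or $(\beta,y)=1$ and $y-\beta\in N$.
\end{lemma}

\begin{proof}
By \eqref{eq:rule}, either $(\beta,y)=-1$ and $y+\beta\in N$, or $(\beta,y)=1$ and $y-\beta\in\pm N$. If the lemma fails, then one of $(y,\beta,-y-\beta)$ and $(y,\beta-y,-\beta)$ is a triangle whose second root is in $N$ and whose third root is in $-(N\setminus Y)$. Such a triangle is movable at $y$. By Lemma~\ref{lem:transport}, $\theta+\beta'\in N$ for some $\beta'\in N$. This contradicts the choice of $\theta$.
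\end{proof}

Define a linear functional $f$ and a set of roots $P$ by
\[
f(\gamma):=\sum_{y\in Y}(y,\gamma),\qquad P:=\{\beta\in N: f(\beta)>0\}.
\]

\begin{lemma}\label{lem:f}
The following hold.
\begin{itemize}
\item[(a)] For $\beta\in N\setminus Y$, $f(\beta)$ is the number of $y\in Y$ such that $y-\beta\in N\setminus Y$.
\item[(b)] Every $y\in Y$ is a sum $x+z$, with $x\in A\setminus Y$, $z\in B$ and $x,z\in P$. In particular $Y\subseteq P$, and $f\ge0$ on $N$.
\item[(c)] The functional $f$ is constant on each class, and all the steps in $P$ are short.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:top}, $s_\beta$ matches the roots $y\in Y$ having $(y,\beta)=-1$ with the roots $y\in Y$ having $y-\beta\in Y$. Their contributions to $f(\beta)$ cancel. The remaining roots of $Y$ which are not orthogonal to $\beta$ are those with $y-\beta\in N\setminus Y$, and each contributes $1$.

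(b) The proof of (a) shows that $s_\beta Y=Y$ whenever $\beta\in N\setminus Y$ and $f(\beta)=0$. By (F3), the reflections in the roots of $B$ generate $W$, and $W$ does not preserve $Y$. Hence $f(z)>0$ for some $z\in B$.

By (a), $y=x+z$ for some $y\in Y$ and $x\in N\setminus Y$. Here $x\in A$, since $B$ is closed. The triangle $(-y,x,z)$ is movable at $-y$, so by Lemma~\ref{lem:transport} every root of $Y$ is a sum of this form. Both summands are in $P$, by (a).

(c) Let $\{\beta,\beta'\}$ be a step in $N\setminus Y$. Each $y$ counted by $f(\beta)$ in (a) gives a triangle $(\beta,y-\beta,-y)$ which is movable at $\beta$. If there is such a $y$ then, by Lemma~\ref{lem:transport}, the step is short and $s_{\beta'-\beta}\,y$ is counted by $f(\beta')$. Thus $f(\beta)\le f(\beta')$, and equality holds by symmetry.

Now let $\{y,y'\}$ be a step in $Y$, and write $y=x+z$ as in (b). By Lemma~\ref{lem:transport}, the step is short and $y'=x'+z'$ with $x'\sim x$ and $z'\sim z$. Hence $f(y')=f(y)$.
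\end{proof}

It follows that $P$ is a union of classes, and that $P=\{\beta\in\pm N:f(\beta)>0\}$.

\subsection{Reflections preserving $P$}

A \emph{step vector} of a class $X\subseteq P$ is a difference $\eta=\beta'-\beta$, where $\{\beta,\beta'\}$ is a step in $X$. By Lemma~\ref{lem:f}(c), $\eta$ is a root outside $\pm N$, and $f(\eta)=0$.

\begin{lemma}\label{lem:other}
Let $\{\beta,\beta'\}$ be a step in a class $X\subseteq P$, let $\eta:=\beta'-\beta$, and let $p\in P$ satisfy $(p,\eta)\ne0$. If $p\notin X$, or $(p,\beta)<0$, or $(p,\beta')<0$, then $\{p,s_\eta p\}$ is a short step.
\end{lemma}

\begin{proof}
Interchanging $\beta$ and $\beta'$ if necessary, we may assume that either $(p,\beta)<0$, or $(p,\beta)>0$ and $p\notin X$.

In the first case, \eqref{eq:rule} gives a triangle $(\beta,p,-\beta-p)$. It is movable at $\beta$, because $p$ is positive and $f(\beta+p)\ne f(\beta)$. In the second case, \eqref{eq:rule} gives a triangle $(\beta,-p,p-\beta)$. It is movable at $\beta$, because $p\notin X$ and $f(p-\beta)\ne f(-\beta)$. In both cases Lemma~\ref{lem:transport} applies.
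\end{proof}

\begin{lemma}\label{lem:stable}
If $\eta$ is a step vector of a class $X\subseteq P$, then $s_\eta P=P$.
\end{lemma}

\begin{proof}
Call a step vector $\zeta$ of $X$ \emph{bad} if $s_\zeta p\notin P$ for some $p\in P$. Since $f(s_\zeta p)=f(p)>0$, this means that $s_\zeta p\notin\pm N$. By Lemma~\ref{lem:other}, such a root $p$ lies in $X$. We claim that
\begin{equation}\label{eq:bad}
\text{every bad step vector of $X$ is orthogonal to $P\setminus X$.}
\end{equation}
Indeed, suppose that $q\in P\setminus X$ is not orthogonal to $\zeta$. By Lemma~\ref{lem:other}, $\zeta$ is also a step vector of the class of $q$. The same lemma, applied to that class, gives $s_\zeta p\in P$, a contradiction.

Now suppose that $\eta=\beta'-\beta$ is bad, and let $p\in X$ be such that $c:=s_\eta p\notin\pm N$. We will find two more bad step vectors, and then contradict \eqref{eq:bad}.

The root $p$ differs from $\beta$ and $\beta'$, which are interchanged by $s_\eta$. By Lemmas~\ref{lem:f}(c) and~\ref{lem:other}, the distinct numbers $(p,\beta)$ and $(p,\beta')$ lie in $\{0,1\}$. We may assume that $(p,\beta)=1$ and $(p,\beta')=0$. Then $\eta':=p-\beta$ is a root, and
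\[
f(\eta')=0,\qquad (\beta',\eta')=-1,\qquad c=p+\eta=\beta'+\eta'=s_{\eta'}\beta'.
\]
If $\eta'\in\pm N$ then $\eta'\not\sim-\beta'$, since $f$ separates them, and \eqref{eq:rule} gives $c\in\pm N$. Hence $\eta'\notin\pm N$, and $\eta'$ is a bad step vector of $X$.

Next, $X\ne Y$. Otherwise, by Lemma~\ref{lem:f}(b), $\beta$ would be a sum of two roots of $P\setminus X$, and \eqref{eq:bad} would contradict $(\beta,\eta)=-1$. By Lemma~\ref{lem:f}(a), there is thus a root $y\in Y$ such that $\beta^*:=y-\beta\in P\setminus Y$. By \eqref{eq:bad}, $y$ is orthogonal to $\eta$ and $\eta'$. Therefore
\[
(\beta^*,\eta)=1,\qquad (\beta^*,p)=(y,\beta+\eta')-(\beta,p)=0 .
\]
The first equality and \eqref{eq:bad} show that $\beta^*\in X$. The triangle $(\beta,\beta^*,-y)$ is movable at $\beta$, so $\beta^*-\eta=s_\eta\beta^*\in X$ as well. Since $(\beta^*-\eta,p)=1$, the vector $\eta'':=(\beta^*-\eta)-p$ is a root, and
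\[
f(\eta'')=0,\qquad (\beta^*,\eta'')=1,\qquad c=\beta^*-\eta''=s_{\eta''}\beta^* .
\]
As before, \eqref{eq:rule} shows that $\eta''\notin\pm N$. Hence $\eta''$ is a bad step vector of $X$.

Finally, by Lemma~\ref{lem:f}(b), $y$ is the sum of a root in $P\cap A$ and a root in $P\cap B$. By Lemma~\ref{lem:classes}, one of them, say $q$, is not in $X$. We have $(q,y)=1$ and $\eta''=y-2\beta-\eta-\eta'$. Applying \eqref{eq:bad} to $\eta$, $\eta'$ and $\eta''$ gives
\[
0=(q,\eta'')=1-2(q,\beta),
\]
which is impossible, since $(q,\beta)$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three} in the integral case]
Let
\[
D:=\{\gamma\in\Phi: f(\gamma)=0,\ s_\gamma P=P\},\qquad \Psi:=P\cup(-P)\cup D .
\]
By Lemma~\ref{lem:stable}, $D$ contains all the step vectors. It also contains every $\beta\in N\setminus P$. Indeed, for $p\in P$ we have $p\not\sim\pm\beta$, so $s_\beta p\in\pm N$ by \eqref{eq:rule}, while $f(s_\beta p)=f(p)>0$. Thus $\pm N\subseteq\Psi=-\Psi$.

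We claim that $s_\beta\Psi=\Psi$ for all $\beta\in N$. If $\beta\in D$, then $s_\beta$ preserves $f$ and $P$, and hence also $\Psi$. Let $\beta\in P$.
\begin{itemize}
\item If $\gamma\in D$, then $s_\gamma\beta\in P$. By \eqref{eq:rule}, $2-(\beta,\gamma)^2=(\beta,s_\gamma\beta)\ge-1$, so that $|(\beta,\gamma)|\le1$. Hence $s_\beta\gamma$ is either $\gamma$ or $\pm s_\gamma\beta$, and lies in $\Psi$.
\item If $p\in P$ does not form a step with $\beta$, then $s_\beta p\in\pm N$. If it does, then the step is short, and $s_\beta p=p-\beta$ is a step vector. In both cases $s_\beta p\in\Psi$.
\end{itemize}
This proves the claim.

Since $N$ has full support, (F3) now shows that $\Psi$ is $W$-invariant and contains $\Delta$. Therefore $\Psi=\Phi$. It follows that $f$ vanishes on $\Phi^+\setminus N$, and that $f\ge0$ on $\Phi^+$. As $f\neq0$, there is an $s\in S$ with $f(\alpha_s)>0$. No root of $\Phi^+\setminus N$ can involve $\alpha_s$.
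\end{proof}

\subsection{Unfolding}\label{sec:unfold}

Now let $(W,S)$ be arbitrary. We embed $W$ in an integral Coxeter group by a known construction; cf.~\cite{Paris}. A proof is included for completeness.

Let $d\ge 1$ be a common multiple of the numbers $m_{st}-1$, over all $s\ne t$ with $m_{st}<\infty$. Let $\widetilde S$ be a disjoint union of $d$-element sets $S_s$ $(s\in S)$. Define a Coxeter graph on $\widetilde S$, with no edges inside any $S_s$, as follows.
\begin{itemize}
\item If $m_{st}=\infty$, join $S_s$ to $S_t$ by a perfect matching, with edges labeled $\infty$.
\item If $m_{st}=m<\infty$, cover $S_s\cup S_t$ by disjoint paths with $m-1$ vertices each, alternating between $S_s$ and $S_t$, with edges labeled $3$. This is possible because two such paths, one starting on each side, use $m-1$ vertices of each side.
\end{itemize}
Let $\widetilde W$ be the resulting Coxeter group, and let $\iota(s)$ be the product of the commuting elements of $S_s$.

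In type $A_{m-1}$, let $a$ and $b$ be the products of the odd and of the even simple reflections. Then $(ab)^m=e$, and both alternating products of $m$ factors $a,b$ are reduced expressions for the longest element~\cite[Ch.~V, \S6, Exercise 2]{Bourbaki}. In particular, $\iota$ extends to a homomorphism $W\to\widetilde W$.

\begin{lemma}\label{lem:unfold}
If $\ell(gs)>\ell(g)$, then $\iota(g)\alpha_i>0$ for all $i\in S_s$. Consequently, $\iota$ takes reduced words to reduced words, and $\ell(\iota(g))=d\,\ell(g)$.
\end{lemma}

\begin{proof}
For $g$ in a dihedral subgroup $W_{\{s,t\}}$, this follows from the facts just recalled, and is clear if $m_{st}=\infty$. In general, use induction on $\ell(g)$.

Let $g\neq e$, choose $t$ with $\ell(gt)<\ell(g)$, and write $g=g^Ig_I$ for $I=\{s,t\}$. By the dihedral case, $\iota(g_I)\alpha_i$ is a nonnegative combination of the roots $\alpha_j$, $j\in S_s\cup S_t$. By induction, $\iota(g^I)$ keeps all these roots positive. The consequence holds because the roots $\alpha_i$ $(i\in S_s)$ are mutually orthogonal.
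\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By (F1), the relation $\Phi(w)=\Phi(u)\sqcup\Phi(v)$ is equivalent to
\[
\ell(w)=\ell(uv^{-1})=\ell(u)+\ell(v),\qquad \ell(wu^{-1})=\ell(v),\qquad \ell(wv^{-1})=\ell(u).
\]
By Lemma~\ref{lem:unfold}, it therefore holds also for $\iota(w),\iota(u),\iota(v)$. The inversion sets of $\iota(u)$ and $\iota(v)$ have full support. By the integral case there is a generator $j\in S_s$, for some $s\in S$, such that every positive root involving $\alpha_j$ is an inversion of $\iota(w)$.

Let $\gamma\in\Phi^+\setminus\Phi(w)$, and write $\gamma=g\alpha_t$. Then $\ell(gt)>\ell(g)$ and $\ell(wgt)>\ell(wg)$. By Lemma~\ref{lem:unfold}, the roots $\gamma_i:=\iota(g)\alpha_i$ $(i\in S_t)$ are positive and are not inversions of $\iota(w)$. So they do not involve $\alpha_j$, and $\iota(s_\gamma)=\prod_i s_{\gamma_i}$ lies in the subgroup generated by $\widetilde S\setminus\{j\}$. By Lemma~\ref{lem:unfold} again, $s$ does not occur in a reduced word for $s_\gamma$. Thus $\gamma$ does not involve $\alpha_s$.
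\end{proof}

\section{Decomposition and enumeration}\label{sec:decomp}

\subsection{The decomposition theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume first that $J$ and $z$ exist, and take $\lambda$ from Lemma~\ref{lem:invariant}(b). Let a root $\gamma$ be a positive combination of $\alpha,\beta\in\Phi^+$. If $\gamma\in\Phi_J$, then $\alpha,\beta\in\Phi_J$ and (c) applies. Otherwise, one of $\lambda(\alpha),\lambda(\beta)$ has the same sign as $\lambda(\gamma)\neq0$, and the corresponding root has the color of $\gamma$. By Lemma~\ref{lem:equiv}, $\ve$ is transitive.

Conversely, let $\ve$ be transitive. We may assume that $W$ is irreducible, since we can treat one component and add all the others to $J$. Let $U$ be maximal among the (possibly empty) unions of color classes which do not have full support, and let $J:=\supp U$. By (F5), $U$ is finite. It is therefore an inversion set, and the reflections in its roots generate $W_J$.

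We claim that $\ve$ is $W_J$-invariant on $\Phi^+\setminus\Phi_J$. Let $\alpha\in U$ and $\beta\in\Phi^+\setminus\Phi_J$, with $s_\alpha\beta\ne\beta$. One of $\beta$ and $s_\alpha\beta$ is a positive combination of the other and $\alpha$. The color of $\alpha$ does not occur outside $\Phi_J$, so $\ve(s_\alpha\beta)=\ve(\beta)$, as claimed.

Let $E$ be a color class which is not contained in $U$. By the maximality of $U$, we have $J\cup\supp(E\setminus\Phi_J)=S$. By Lemma~\ref{lem:connected}, $E$ has full support. Suppose that there are three such classes. Merge the color classes into three groups, each containing one of them. Two of the groups are finite, so they and their union are inversion sets. This contradicts Theorem~\ref{thm:three}.

Thus at most two colors occur outside $\Phi_J$. If there is only one, take $z=e$. If there are two, then one of them has a finite class $\Phi(g)$, and we take $z=g^J$. Conditions (a) and (b) follow from Lemma~\ref{lem:invariant}(a), and (c) is clear.
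\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:infinite}]
Take $J$ from Theorem~\ref{thm:main}. By (F5), the color $0$ occurs outside $\Phi_J$. So there is an index $i$ with $\Phi(w_j)\subseteq\Phi_J$ for all $j\ne i$. The sets $\Phi(w)\setminus\Phi_J$ and $\Phi(w_i)\setminus\Phi_J$ are then equal and $W_J$-invariant. Apply Lemma~\ref{lem:invariant}(a).
\end{proof}

\subsection{Maximal partitions}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Each block of a transitive partition is a nonempty inversion set, and so contains a simple root. In a maximal partition it contains exactly one, and hence lies in one irreducible component. This gives multiplicativity.

Let $W$ be irreducible, and consider a maximal partition. Choose $J$ and $z$ as in Theorem~\ref{thm:main}, with $J$ maximal, and take $\lambda$ from Lemma~\ref{lem:invariant}(b). The simple roots have distinct colors, so $|S\setminus J|\le2$. Each color occurring in $\Phi_J^+$ is the color of a root in $\Delta_J$. There are two cases.

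If $S\setminus J=\{s\}$, then $\lambda$ has constant sign on $\Phi^+\setminus\Phi_J$, and this set is a single block.

If $S\setminus J=\{s,t\}$, then $\lambda$ cuts the sequence of $r_{st}$ rays into an initial and a final segment, and these give two blocks. If one segment consists of a single ray, say that of $\alpha_s$, then $J$ can be replaced by $J\cup\{s\}$, with $z=e$. So each segment has at least two rays. A root of full support exists, so $r_{st}\ge3$, and there are $r_{st}-3$ such cuts.

Conversely, each of these choices, combined with any maximal partition of $\Phi_J^+$, gives a maximal transitive partition, by the first paragraph of the proof of Theorem~\ref{thm:main}. By Lemma~\ref{lem:connected}, the blocks outside $\Phi_J$ are exactly the blocks of full support. Hence the partition determines $J$, and the recursion follows.

The number $r_{st}$ is the number of lines in the restriction of the reflection arrangement to the plane fixed by $W_{S\setminus\{s,t\}}$. These numbers can be read from the tables in~\cite[Appendix C]{OT}. In type $H_3$ they all equal $6$. In type $H_4$ we have $r_{st}=10$ if $S\setminus\{s,t\}$ is of type $I_2(5)$, and $r_{st}=12$ otherwise. The recursion gives $F(A_2)=2$, $F(A_3)=5$ and $F(I_2(5))=4$. Therefore
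\begin{align*}
F(H_3)&=(4+1+2)+3\cdot3=16,\\
F(H_4)&=(16+4+2+5)+7\cdot4+9\cdot(2+2+1+1+1)=118.\qedhere
\end{align*}
\end{proof}

\section{Multiplicity one}\label{sec:mult}

\subsection{The Bruhat order}

\begin{lemma}\label{lem:coset}
Let $g,h\in zW_J$, where $z(\Delta_J)\subseteq\Delta$. If $gx\le g$ and $hx\ge h$, then $x\in W_J$.
\end{lemma}

\begin{proof}
Let $\Delta_K=z(\Delta_J)$, so that $zW_J=W_Kz=W_KzW_J$. For $a\in W$, let $\pi(a)$ be the minimal element of $W_KaW_J$. The map $\pi$ preserves the Bruhat order, since it is obtained by iterating the order-preserving projection $a\mapsto a^J$ \cite[Proposition 2.5.1]{BB} and its left-handed version.

Since $h\in W_Kg$, we have $\pi(gx)=\pi(hx)$. On the other hand,
\[
\pi(gx)\le\pi(g)=\pi(h)\le\pi(hx).
\]
Therefore $\pi(gx)=\pi(g)$. This means that $gx\in zW_J=gW_J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bruhat}]
Use induction on $|S|$, the case $S=\varnothing$ being trivial. We may assume that $W$ is irreducible. Apply Theorem~\ref{thm:main} to the coloring defined by \eqref{eq:partition}. We first show that $x\in W_J$.

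If the color $0$ occurs outside $\Phi_J$, then $\Phi(w)\setminus\Phi_J=\Phi(w_i)\setminus\Phi_J$ for some $i$. In this case put $g:=w$ and $h:=w_i$.

Otherwise $W$ is finite, by (F5); let $w_0$ be its longest element. After adding a part equal to $e$ if necessary, there are $i\neq j$ such that $\Phi(w_i)\setminus\Phi_J$ and $\Phi(w_j)\setminus\Phi_J$ are complementary in $\Phi^+\setminus\Phi_J$. In this case put $g:=w_0w_j$ and $h:=w_i$. Note that $\Phi(g)=\Phi^+\setminus\Phi(w_j)$, and that multiplication by $w_0$ reverses the Bruhat order.

In both cases $gx\le g$ and $hx\ge h$, and the sets $\Phi(g)\setminus\Phi_J$ and $\Phi(h)\setminus\Phi_J$ are equal and $W_J$-invariant. By Lemmas~\ref{lem:invariant}(a) and~\ref{lem:coset}, $x\in W_J$.

Left multiplication by a minimal coset representative is an order isomorphism from $W_J$ onto the coset. Therefore $w_Jx\le w_J$ and $(w_i)_Jx\ge(w_i)_J$ for all $i$. By (F4), $\Phi(w_J)=\bigsqcup_i\Phi((w_i)_J)$. The induction hypothesis gives $x=e$.
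\end{proof}

\subsection{Schubert structure constants}\label{sec:schubert}

A \emph{Cartan matrix} for $(W,S)$ is a real matrix $(a_{st})$ with $a_{ss}=2$ such that, for $s\ne t$:
\begin{itemize}
\item $a_{st}\le0$, with equality if and only if $m_{st}=2$;
\item $a_{st}a_{ts}=4\cos^2(\pi/m_{st})$ if $m_{st}<\infty$, and $a_{st}a_{ts}\ge4$ otherwise;
\item $a_{st}=a_{ts}$ if $m_{st}$ is odd.
\end{itemize}
Every generalized Cartan matrix of Kac--Moody theory is of this form. Let $W$ act on the polynomial ring $R:=\RR[\alpha_s:s\in S]$ by $s\alpha_t=\alpha_t-a_{st}\alpha_s$. In this subsection, roots are taken in this representation. Positive roots again correspond bijectively to reflections, so condition \eqref{eq:partition} does not depend on the matrix.

We recall the construction of Kostant and Kumar~\cite[Section 4]{KK}; see~\cite{BR} for general Coxeter groups. Consider the skew group ring of $W$ over the fraction field of $R$, with basis $\{\delta_y:y\in W\}$. The elements $\partial_s:=\alpha_s^{-1}(\delta_s-1)$ satisfy $\partial_s^2=0$ and the braid relations, and so define elements $\partial_w$ for $w\in W$. Write
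\[
\partial_w=\sum_{y\le w}b_{w,y}\,\delta_y,\qquad \delta_y=\sum_{u\le y}\xi^u(y)\,\partial_u ,
\]
and set $\xi^u(y):=0$ unless $u\le y$. Then $\xi^u(y)\in R$ is homogeneous of degree $\ell(u)$, and
\begin{equation}\label{eq:diag}
\xi^u(u)=b_{u,u}^{-1}=\prod_{\beta\in\Phi(u)}(-u\beta).
\end{equation}

For a function $\xi:W\to R$, let $\langle\partial_w,\xi\rangle:=\sum_yb_{w,y}\,\xi(y)$. The coefficient of $\xi^w$ in a pointwise product $\xi^{u_1}\cdots\xi^{u_r}$ is $\langle\partial_w,\xi^{u_1}\cdots\xi^{u_r}\rangle$. It is a homogeneous polynomial of degree $\sum_i\ell(u_i)-\ell(w)$, and it vanishes if this degree is negative. If the degree is zero, it is the number $c^{\,w}_{u_1,\dots,u_r}$. In the Kac--Moody case these numbers are the structure constants of $H^*(G/B)$ in the Schubert basis.

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $W$ act on functions by $(g\cdot\xi)(y):=g\bigl(\xi(g^{-1}y)\bigr)$. Expanding $\delta_y=\delta_s\delta_{sy}$, and using $\delta_s=1+\alpha_s\partial_s$, we obtain
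\[
s\cdot\xi^u=\begin{cases}\xi^u-\alpha_s\,\xi^{su},& su<u,\\ \xi^u,& su>u.\end{cases}
\]
Hence, for every $g\in W$, the difference $g\cdot\xi^u-\xi^u$ is an $R$-linear combination of functions $\xi^{u'}$ with $\ell(u')<\ell(u)$.

By \eqref{eq:partition}, $\ell(w)=\sum_i\ell(w_i)$. So, for degree reasons, the coefficient of $\xi^w$ in $\prod_i\xi^{w_i}$ is unchanged when each $\xi^{w_i}$ is replaced by $g_i\cdot\xi^{w_i}$. Take $g_i:=ww_i^{-1}$ and substitute $y=wx$. This gives
\[
c^{\,w}_{w_1,\dots,w_r}=\sum_{x:\ wx\le w}b_{w,wx}\prod_{i=1}^r g_i\bigl(\xi^{w_i}(w_ix)\bigr).
\]
A nonzero term requires $w_ix\ge w_i$ for all $i$. By Theorem~\ref{thm:bruhat}, only $x=e$ contributes. By \eqref{eq:diag} and \eqref{eq:partition},
\[
c^{\,w}_{w_1,\dots,w_r}
=\prod_{\beta\in\Phi(w)}(-w\beta)^{-1}\ \prod_{i=1}^r\ \prod_{\beta\in\Phi(w_i)}(-w\beta)=1.\qedhere
\]
\end{proof}

\section{Final remarks and open problems}\label{sec:final}

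\subsection{Infinite color classes}

Theorem~\ref{thm:main} fails for colorings which are not finitary.

\begin{example}
Let $S=\{r,s,t\}$, with $(\alpha_a,\alpha_a)=2$ and $(\alpha_a,\alpha_b)=-2$ for $a\neq b$. Each positive root $\beta$ has $(\beta,\alpha_a)>0$ for some $a\in S$. This $a$ is unique, since $(\beta,\alpha_s+\alpha_t)=-4\beta_r\le0$, and similarly for the other pairs. Give $\beta$ the color $a$.

If two nonempty sets of roots have no color in common, then one of them has a single color $a$, and the functional $(\,\cdot\,,\alpha_a)$ separates their strictly positive spans. So the coloring is transitive. The class of $a$ contains $a\alpha_b$ for all $b\ne a$. Hence all three classes have full support.
\end{example}

\begin{problem}
Describe the transitive colorings of $\Phi^+$ which have several infinite color classes.
\end{problem}

\subsection{Other arrangements and Gallai colorings}

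The proof of Theorem~\ref{thm:three} relies on reflections, but its statement makes sense more generally.

\begin{problem}
Can a finite simplicial hyperplane arrangement have a transitive coloring in which each of three color classes spans the whole space?
\end{problem}

Our results concern transitive colorings only. The second half of the counting problem in~\cite[Section 5.1]{ABGLMR} is not addressed here.

\begin{problem}
Find a decomposition theorem for the colorings of $\Phi^+$ with no rainbow circuit, and use it to count the maximal ones when $W$ is finite.
\end{problem}

\end{document}
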